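\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vol}{\mathrm{Vol}(\Delta)}
\newcommand{\Gr}{-\det\mathrm{Gram}(\Delta)}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf Asymptotics of complex $b$-$6j$ symbols\\ up to the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the complex $b$-$6j$ symbol of every hyperideal hyperbolic tetrahedron as $b\to0$ in the half-plane $\re b>0$ in an arbitrary way, tangential approach included. Near the imaginary axis there are two terms, whose coefficients are explicit basic hypergeometric series. It follows that the one-term formula of Meng and Yang holds along a path if and only if $A\cdot\mathrm{dist}\big(b^{-2},(-\infty,0]\big)\geqslant 2\log(1/|b|)-O(1)$, where $A$ is the least area of a triangle of truncation. The proof rests on an exact identity between the symbols at $b$ and $-\ii b$ and a function that interpolates the quantum $6j$-symbols at roots of unity.
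\end{abstract}

\tableofcontents

\section{Introduction}

The $b$-$6j$ symbols continue analytically the $6j$-symbols of the modular double of $\mathrm U_q\mathfrak{sl}(2;\R)$, in the integral form of Teschner and Vartanov \cite{TV}. For real $b$, Liu, Ming, Sun, Wu and Yang \cite{LMSWY,LMSWY2} expressed their behavior as $b\to0$ through volumes of tetrahedra. Meng and Yang \cite{MY} then allowed any $b$ with $\re b>0$. They proved in \cite[Theorem 1.3]{MY} that the symbol $Z(b)$ attached to the dihedral angles of a truncated hyperideal hyperbolic tetrahedron $\Delta$ satisfies
\begin{equation}\label{my}
Z(b)=\frac{e^{-\frac{\Vol}{\pi b^2}}}{2\sqrt[4]{\Gr}}\Big(1+O(b^2)\Big)
\end{equation}
as $b\to0$ along a ray with $|\arg b|\leqslant\frac\pi4$. For the other rays they needed a Geometric Hypothesis on $\Delta$, which fails for some tetrahedra. One of their aims is a link with the Volume Conjecture of \cite{CY}. The roots of unity in that conjecture correspond to $b^2=-2/r$, on the boundary of the half-plane, so results on rays or closed subsectors do not reach them.

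In this paper, we let $b\to0$ in the half-plane with no restriction on the approach and no hypothesis on $\Delta$. Formula (\ref{my}) turns out to be false in this generality. We find the formula that replaces it (Theorem \ref{main}) and the exact range in which (\ref{my}) is true (Theorem \ref{sharp}). Both come from an exact connection formula (Theorem \ref{conn}), in which the quantum $6j$-symbols at roots of unity appear.

Several ideas go back to earlier work. State integrals split into products of series in $e^{2\pi\ii b^2}$ and $e^{-2\pi\ii/b^2}$ \cite{GK,GW}, and such a splitting of the Virasoro fusion kernel is proposed in \cite{Ro}. Garoufalidis, Gu and Mari\~no \cite{GGM} conjectured that the 3D-index \cite{DGG} of a knot governs the Stokes phenomenon of its state integral; see \cite{FW} for rigorous results on Stokes constants. Our series $\I$ has the form of such an index, and their picture suggested Theorem \ref{conn}. Meng, Wu, Yang and Yang \cite{MWYY} and Shen \cite{Sh} compared the expansions of the quantum $6j$-symbols and of the $b$-$6j$ symbols with real $b$, which correspond under $b^2\mapsto-b^2$. The asymptotic analysis of Racah sums in the hyperideal case is due to Costantino \cite{Co} and Chen and Murakami \cite{CM}.

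\subsection{Complex $b$-$6j$ symbols}

Let $\re b>0$ and $Q=b+b^{-1}$. The double sine function is the meromorphic continuation of
$$S_b(z)=\exp\int_\Omega\frac{\sinh\big((\frac Q2-z)t\big)}{4t\sinh\frac{bt}2\sinh\frac t{2b}}\,dt,\qquad 0<\re z<\re Q,$$
where $\Omega$ is the real line indented above $0$. We take the integral as the definition of $\log S_b$ and use it to define square roots.

Fix a truncated hyperideal hyperbolic tetrahedron $\Delta$ with dihedral angles $\theta_1,\dots,\theta_6>0$, and put $a_k=\frac Q2\pm\frac{\theta_k}{2\pi b}$. Let $t_1,\dots,t_4$ be the sums of the $a_k$ over the vertex triples $123$, $156$, $246$, $345$. Let $q_1,q_2,q_3$ be the sums over $1245$, $1346$, $2356$, and let $q_4=2Q$. The symbol of $\Delta$ is
\begin{equation}\label{def}
Z(b)=\bigg\{\begin{matrix}a_1&a_2&a_3\\a_4&a_5&a_6\end{matrix}\bigg\}_b
=\prod_{i,j=1}^4S_b(q_j-t_i)^{-\frac12}\int_\Gamma\prod_{i=1}^4S_b(u-t_i)S_b(q_i-u)\,d\im u,
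\end{equation}
where $\Gamma$ is a vertical line with the $t_i$ on its left and the $q_j$ on its right. We use $d\im u$ as in \cite{MWYY}. This differs from the $du$ of \cite{MY} by a factor $\ii$, and makes the fourth root in (\ref{my}) the positive one. By \cite[Section 2]{MY}, $Z$ is holomorphic, does not depend on the six signs, and satisfies $Z(\bar b)=\overline{Z(b)}$.

The numbers
$$\tau_i=b\Big(t_i-\frac{3Q}2\Big),\qquad \eta_j=\frac12+b(q_j-2Q),\qquad w_{ij}=\eta_j-\tau_i$$
are real and independent of $b$. The $32$ numbers $2\pi w_{ij}$ and $2\pi(1-w_{ij})$ are the numbers $\pi\pm\theta_k\pm\theta_l\pm\theta_m$, with $klm$ a vertex triple. They are positive since $\Delta$ is hyperideal \cite{BB}. Their minimum $A$ is the least area of a triangle of truncation; let $\ell\geqslant1$ be the number of triangles with this area. After sorting,
\begin{equation}\label{order}
\tau_1\leqslant\dots\leqslant\tau_4<\eta_1\leqslant\dots\leqslant\eta_4<\tau_1+1,\qquad \sum_j\eta_j-\sum_i\tau_i=2.
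\end{equation}
Let $P_\tau(x)=\prod_i2\sin\pi(x-\tau_i)$ and $P_\eta(x)=\prod_j2\sin\pi(x-\eta_j)$. The mirror operation $(\tau,\eta)\mapsto(-\eta,-\tau)$ does not change $Z$, by (\ref{Z}) below. Applying it if necessary, we can and do assume (Lemma \ref{side}) that
\begin{equation}\label{norm}
P_\tau+P_\eta>0\quad\text{on }[\eta_1,\eta_2].
\end{equation}

\subsection{Asymptotics of complex $b$-$6j$ symbols}

Let $0<\arg b<\frac\pi2$, so that $\zeta=-b^{-2}$ lies in the upper half-plane. Write
$$p^w=e^{2\pi\ii\zeta w},\qquad (x)_\infty=\prod_{n\geqslant0}(1-xp^n),\qquad \sn w=2\sin(\pi\zeta w),$$
and let $\alpha_i=\tau_i-\frac{b^2}4$ and $\beta_j=\eta_j+\frac{b^2}4$. For $m\in\mathbb Z$ put $m_\pm=\max\{\pm m,0\}$ and
$$\Pi_m(z)=p^{|m|}\prod_{i=1}^4\frac{(p^{1+m_-+\alpha_i-z})_\infty(p^{1+m_++z-\beta_i})_\infty}{(p^{m_++z-\alpha_i})_\infty(p^{m_-+\beta_i-z})_\infty},\qquad \rho(z)=\frac{\sn{z-\alpha_4}}{\sn{z+1-\beta_4}}.$$
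These functions have period $b^2$. Let $c=\frac12(\tau_4+\eta_1)$, and set $c_m=c$ for $m\leqslant0$ and $c_m=c-1$ for $m\geqslant1$. Define
\begin{align*}
\mathcal N&=\prod_{i,j=1}^4\frac{(-p^{w_{ij}})_\infty^{1/2}}{(-p^{1-w_{ij}})_\infty^{1/2}},\qquad
\I(\zeta)=\mathcal N\sum_{m\in\mathbb Z}\int_0^1\Pi_m(c_m+vb^2)\,dv,\\
\J(\zeta)&=\mathcal N\prod_{i=1}^3\sn{\beta_4-1-\alpha_i}\sum_{m\in\mathbb Z}\int_0^1(\rho\,\Pi_m)(c_m+vb^2)\,dv,
\end{align*}
with the principal square root taken in each factor of the products. Expanding the products shows that $\I$ and $\J$ are series in real powers of $p$ with constant coefficients. The first begins $\I=1-\frac\ell2e^{\ii A\zeta}+\cdots$.

Our main result covers the whole half-plane, up to complex conjugation.

\begin{theorem}\label{main}
For every truncated hyperideal hyperbolic tetrahedron $\Delta$ there is an $\epsilon>0$ with the following properties.
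\begin{enumerate}[(1)]
\item For each $\delta>0$, formula (\ref{my}) holds uniformly as $b\to0$ with $|\arg b|\leqslant\frac\pi2-\delta$.
\item Uniformly as $b\to0$ with $\frac\pi2-\epsilon\leqslant\arg b<\frac\pi2$,
$$Z(b)=\frac{\I(\zeta)\,e^{-\frac{\Vol}{\pi b^2}}\big(1+O(b^2)\big)+\J(\zeta)\,e^{\frac{\Vol}{\pi b^2}}\big(1+O(b^2)\big)}{2\sqrt[4]{\Gr}}.$$
\end{enumerate}
\end{theorem}

Part (1) is the statement expected in \cite[Remark 1.4]{MY}, and we deduce it from part (2). The constants in (2) do not depend on how close $b$ is to the imaginary axis. To describe the range of (\ref{my}), let
$$R(b)=2\sqrt[4]{\Gr}\;e^{\frac{\Vol}{\pi b^2}}Z(b),\qquad d(b)=\mathrm{dist}\big(b^{-2},(-\infty,0]\big).$$

\begin{theorem}\label{sharp}
For each $d_0>0$, we have $R(b)=1+O\big(|b|^2+e^{-Ad(b)}\big)$ as $b\to0$ with $d(b)\geqslant d_0$. Moreover, if $b\to0$ along any continuous path in $\re b>0$, then:
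\begin{enumerate}[(1)]
\item $R(b)\to1$ if and only if $d(b)\to\infty$;
\item formula (\ref{my}) holds if and only if $A\,d(b)-2\log(1/|b|)$ is bounded below.
\end{enumerate}
\end{theorem}

\begin{remark}
As $|\arg b|\to\frac\pi2$ we have $d(b)\sim2\re b/|b|^3$. So the two thresholds are $\re b\approx|b|^3$ and $\re b\approx A^{-1}|b|^3\log(1/|b|)$. In terms of the central charge $1+6Q^2$, part (1) says that $R\to1$ exactly when its distance from $(-\infty,1]$ tends to infinity. On a curve $\im\zeta=\mathrm{const}$, the ratio $R$ follows the almost periodic function $\I$; see (\ref{RI}).
\end{remark}

Both theorems rest on the next one.

\begin{theorem}\label{conn}
The function $Y$ defined in (\ref{Y}) below is holomorphic on $\mathbb C\smallsetminus(-\infty,0]$ and has the following properties.
\begin{enumerate}[(1)]
\item For $0<\arg b<\frac\pi2$,
$$Z(b)=\I(\zeta)\,Y(-b^2)+\J(\zeta)\,Z(-\ii b).$$
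\item Let $r$ be odd, and suppose that $\pm\theta_k=\frac{2\pi(n_k+1)}r-\pi$ with even integers $n_k$, the signs being those in $a_k$. Then the quantum $6j$-symbol of $(n_1,\dots,n_6)$ at $e^{2\pi\ii/r}$, normalized as in \cite[Section 2.5]{MWYY}, has modulus $\sqrt{2/r}\,\sin\frac{2\pi}r\cdot Y\big(\frac2r\big)$.
\end{enumerate}
\end{theorem}

The functions $Y(-b^2)$ and $Z(-\ii b)$ are holomorphic across the positive imaginary axis. All the difficulty there is carried by the explicit series $\I$ and $\J$.

\section{Complex $b$-$6j$ symbols}

\subsection{Basic properties of complex $b$-$6j$ symbols}

Put $\hbar=b^2$, $\vartheta=\arg b$, $s_\hbar(w)=S_b(w/b)$ and $\sigma_\hbar(w)=s_\hbar(w+\frac\hbar2)$. We use the following standard facts; see \cite[Section 2.3]{MY}. The poles of $s_\hbar$ are the points $-m-n\hbar$ and its zeros are the points $1+\hbar+m+n\hbar$, with integers $m,n\geqslant0$. Also
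\begin{equation}\label{FE}
\frac{s_\hbar(w+\hbar)}{s_\hbar(w)}=2\sin\pi w,\qquad \frac{s_\hbar(w+1)}{s_\hbar(w)}=2\sin\frac{\pi w}\hbar,\qquad s_\hbar(w)s_\hbar(1+\hbar-w)=1.
\end{equation}
For $\im\hbar>0$, with a constant $C_\hbar\neq0$,
\begin{equation}\label{prod}
s_\hbar(w)=C_\hbar\,e^{\frac{\pi\ii}{2\hbar}w(w-1-\hbar)}\,\frac{\prod_{n\geqslant1}(1-e^{2\pi\ii(n\hbar-w)})}{(p^w)_\infty}.
\end{equation}
The substitution $t=2br$ in the definition of $S_b$ gives
\begin{equation}\label{int}
\log\sigma_\hbar(w)=\int_{e^{-\ii\vartheta}\Omega}\frac{\sinh((1-2w)r)}{4r\sinh r\sinh\hbar r}\,dr.
\end{equation}

Let $\nu=\prod_{i,j}\sigma_\hbar(w_{ij})^{-1/2}$ and $F(z)=\prod_is_\hbar(z-\alpha_i)s_\hbar(\beta_i-z)$. The substitution $u=\frac74b+(z+\frac32)/b$ turns (\ref{def}) into
\begin{equation}\label{Z}
Z(b)=\frac\nu{\ii b}\int_{x+\ii b\R}F(z)\,dz,\qquad \tau_4<x<\eta_1.
\end{equation}

Throughout we write $h=-\hbar$. Thus $\alpha_i=\tau_i+\frac h4$, $\beta_j=\eta_j-\frac h4$ and $\sn w=2\sin(\pi w/h)$, and these formulas make sense for all $h\notin(-\infty,0]$. For such $h$, let $\nu^\vee=\prod_{i,j}\sigma_h(1-w_{ij})^{-1/2}$ and
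\begin{gather*}
E(z)=\prod_{i=1}^4s_h(z-\beta_i)s_h(1+\alpha_i-z),\qquad K(z)=\sn{z-\beta_4}E(z),\\
G(z)=K(z)\prod_{j=1}^3\sn{z-\beta_j}=\prod_{i=1}^4s_h(1+z-\beta_i)s_h(1+\alpha_i-z).
\end{gather*}
Then $\nu^\vee$ and $E$ are the $\nu$ and $F$ of the index $\sqrt h$ and the \emph{dual configuration} $(\tau^\vee,\eta^\vee)=(\eta,\tau+1)$. Up to a translation and the mirror operation, this configuration comes from reversing all six signs. Hence, with $c^\vee=\frac12(\eta_4+\tau_1+1)$,
\begin{equation}\label{Zdual}
Z(\sqrt h)=\frac{\nu^\vee}{\ii\sqrt h}\int_{c^\vee+\ii\sqrt h\R}E(z)\,dz.
\end{equation}

Let $z_k=\alpha_4+kh$. Take a line $L=x_1+\ii\sqrt h\,\R$ that avoids these points, with $\eta_3<x_1<\tau_1+1$. Let $k_0$ be the largest $k$ with $z_k$ on the left of $L$. Define
\begin{equation}\label{Y}
Y(h)=\nu^\vee\bigg(\sqrt h\sum_{k=0}^{k_0}G(z_k)+\frac1{\ii\sqrt h}\int_Lf(z)\,dz\bigg),\qquad f(z)=\frac{K(z)}{\sn{z-\alpha_4}}\prod_{j=1}^3\sn{\beta_j-\alpha_4}.
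\end{equation}
By (\ref{FE}), the possible poles of $f$ fall into three groups:
\begin{itemize}
\item the points $z_k$ with $k\geqslant0$, where $f$ has residue $-\frac h{2\pi}G(z_k)$;
\item the points $1+\alpha_i+m+nh$, which lie to the right of $L$;
\item the points $\beta_j-m-nh$ $(j\leqslant3)$ and $\beta_4-1-m-nh$, which lie to the left of $L$.
\end{itemize}
By \cite[Lemma 2.1]{MY} and (\ref{FE}), $E$ decays exponentially along $L$, locally uniformly in $h$ and $x_1$, and hence so does $f$. So $Y$ is independent of $x_1$ and holomorphic in $h$.

\subsection{Proof of Theorem \ref{conn}}

Until the proof of part (2), we fix $\hbar$ with $\im\hbar>0$, so that $\sqrt h=-\ii b$. We write points of the plane as $x+v\hbar$ with $x,v\in\R$, and note that $|p^{x+v\hbar}|=|p|^x$. The proof needs three lemmas.

\begin{lemma}\label{flip}
We have $\nu=\mathcal N\nu^\vee$, and $F(z+m)=\Pi_m(z)G(z)$ for all $m\in\mathbb Z$.
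\end{lemma}

\begin{proof}
Let $0<w<1$. By (\ref{int}), $\log\sigma_\hbar(w)$ and $\log\sigma_h(1-w)$ are integrals of the same even function, over $e^{-\ii\vartheta}\Omega$ and $\ii e^{-\ii\vartheta}\Omega$ respectively. The poles between these contours are $\pm\pi\ii n/\hbar$, $n\geqslant1$. Summing the residues gives
$$\log\sigma_\hbar(w)-\log\sigma_h(1-w)=\sum_{n\geqslant1}\frac{(-1)^n}n\,\frac{p^{nw}-p^{n(1-w)}}{1-p^n}=\log\frac{(-p^{1-w})_\infty}{(-p^w)_\infty}.$$
This proves the first claim. Since $p^{\hbar/2}=-1$, it also gives
$$s_\hbar(w)=s_h(1-w)\,\frac{(p^{1-w})_\infty}{(p^w)_\infty}$$
for all $w$, which is the case $m=0$ of the second claim. Next, $\sn w=\ii p^{-w/2}(1-p^w)$ and $\sum\beta_j-\sum\alpha_i=2+2\hbar$. So (\ref{FE}) yields
$$\frac{F(z+1)}{F(z)}=p\prod_i\frac{1-p^{z-\alpha_i}}{1-p^{1+z-\beta_i}},\qquad \frac{F(z-1)}{F(z)}=p\prod_i\frac{1-p^{\beta_i-z}}{1-p^{1+\alpha_i-z}},$$
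and the other cases follow by induction.
\end{proof}

\begin{lemma}\label{rot}
Let $D=\{(x-c)v\leqslant0\}\cup\{|v|\leqslant\frac18\}$ and $D^\vee=\{(x-c^\vee)v\geqslant0\}\cup\{|v|\leqslant\frac18\}$. Then $F$ on $D$ and $E$ on $D^\vee$ are holomorphic and $O\big(|p|^{|x|}e^{-2\pi|v|\im\hbar}\big)$. Moreover,
\begin{equation}\label{real}
Z(b)=\frac{\ii\nu}b\int_\R F,\qquad Z(-\ii b)=\frac{\nu^\vee}b\int_\R E,\qquad Y(h)=\frac{\nu^\vee}b\int_\R f.
\end{equation}
\end{lemma}

\begin{proof}
The poles of the factors of $F$ lie in $\{x\leqslant\tau_4,\,v\leqslant-\frac14\}\cup\{x\geqslant\eta_1,\,v\geqslant\frac14\}$, at a positive distance from $D$. Where $x$ is bounded below and $v$ is bounded above, the two products in (\ref{prod}) are bounded, and they are bounded below away from their zeros. On $D\cap\{x\geqslant c,\,v\leqslant\frac18\}$, apply this to $s_\hbar(z-\alpha_i)$ and to $s_\hbar(\beta_i-z)=1/s_\hbar(1+\hbar-\beta_i+z)$. The eight exponential factors multiply to a constant times $p^ze^{-2\pi\ii z}$, which gives the bound. The rest of $D$ follows by the mirror symmetry. The bound for $E$ is the complex conjugate of the same statement for the dual configuration and the index $\sqrt{\bar h}$.

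We can therefore rotate $c+\ii b\R$ inside $D$ to $\R$, whose orientation is reversed in the process. We can also rotate $c^\vee+\ii\sqrt h\R=c^\vee+b\R$ inside $D^\vee$ to $\R$, keeping the orientation. This gives the first two formulas. When $L$ is rotated to $\R$, the poles of $f$ that it crosses are $z_0,\dots,z_{k_0}$. So $\int_\R f=\int_Lf+\ii h\sum_{k=0}^{k_0} G(z_k)$, which is the third formula.
\end{proof}

For $w=x+v\hbar$ with $0<v<1$, let
$$H(w)=\int_\R\frac{K(z)}{\sn{z-w}}\,dz.$$
By pushing the contour slightly, $H$ continues holomorphically to a neighborhood of the strip $0\leqslant v\leqslant1$. The residue at $z=w$ gives
\begin{equation}\label{jump}
H(w)+H(w+\hbar)=\ii h\,K(w),\qquad w\in\R.
\end{equation}
Let $M(z)=\prod_{i=1}^4\sn{z-\alpha_i}$ and $N(z)=\sn{z+1-\beta_4}\prod_{j=1}^3\sn{z-\beta_j}$. By (\ref{FE}),
\begin{equation}\label{K}
M(z)K(z+1)=N(z)K(z).
\end{equation}

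\begin{lemma}\label{bez}
The function $B(w)=M(w)H(w+1)-N(w)H(w)$ satisfies
$$\frac{\nu^\vee}b\,\frac{B(w)}{\sn{w+1-\beta_4}}=Y(h)+Z(-\ii b)\,\rho(w)\prod_{i=1}^3\sn{\beta_4-1-\alpha_i}.$$
\end{lemma}

\begin{proof}
By (\ref{K}),
\begin{equation}\label{B}
B(w)=\int_\R\frac{M(w)K(z+1)-N(w)K(z)}{\sn{z-w}}\,dz=\int_\R\frac{K(z)}{M(z)}\,\frac{M(w)N(z)-N(w)M(z)}{\sn{z-w}}\,dz.
\end{equation}
The last fraction is a Laurent polynomial in $p^{z/2}$ and $p^{w/2}$, with exponents $\pm1,\pm3$ in each. Since $K/M=O(|p|^{5|x|/2})$ on $\R$, each monomial is integrable. So $B$ is a linear combination of $p^{\pm w/2}$ and $p^{\pm3w/2}$.

We claim that $p^{\pm3w/2}$ do not occur. The coefficient of $p^{\pm2w}$ in $N(w)$ is $p^{\mp1/2}$ times that in $M(w)$, because $\sum\beta_j-1-\sum\alpha_i=1+2\hbar$ and $p^\hbar=1$. Hence the coefficient of $p^{\pm3w/2}$ in $B$ is a multiple of
$$\int_\R\big(g(z+1)-g(z)\big)dz,\qquad g(z)=K(z)p^{\pm z/2}.$$
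This integrand is $K/M$ times a polynomial as above. By Lemma \ref{rot} we may bend the two ends of $\R$, far from the origin, into rays of directions $\pm(1+\hbar)$. Near the new contour, $g=O(e^{-2\pi|v|\im\hbar})$. So the two terms are separately integrable, and their integrals are equal by Cauchy's theorem. This proves the claim.

Thus $B$ is determined by its values at $\alpha_4$ and $\beta_4-1$:
$$\frac{B(w)}{\sn{w+1-\beta_4}}=\frac{B(\alpha_4)}{\sn{\alpha_4+1-\beta_4}}+\frac{B(\beta_4-1)}{\sn{\beta_4-1-\alpha_4}}\,\rho(w).$$
Since $M(\alpha_4)=0=N(\beta_4-1)$, formula (\ref{B}) gives
$$B(\alpha_4)=\sn{\alpha_4+1-\beta_4}\int_\R f,\qquad B(\beta_4-1)=M(\beta_4-1)\int_\R E.$$
The lemma now follows from (\ref{real}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
For (1), let
$$\Sigma_m(w)=\frac{F(w+m)H(w)}{K(w)}=\Pi_m(w)H(w)\prod_{j=1}^3\sn{w-\beta_j},$$
where the second equality is Lemma \ref{flip}. This function is holomorphic for $0\leqslant v\leqslant1$ and $\tau_4-m_+<x<\eta_1+m_-$. That region contains the parallelogram $c_m\leqslant x\leqslant c_{m+1}+1$, $0\leqslant v\leqslant1$. By (\ref{jump}) and (\ref{K}) respectively,
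$$\Sigma_m(w)-\Sigma_m(w+\hbar)=\ii hF(w+m),\qquad \Sigma_{m-1}(w+1)-\Sigma_m(w)=\frac{\Pi_m(w)B(w)}{\sn{w+1-\beta_4}}.$$
Cauchy's theorem on the parallelogram and the first identity give
$$\ii h\int_{c_m+m}^{c_{m+1}+m+1}F(z)\,dz=\hbar\int_0^1\Big(\Sigma_m(c_m+v\hbar)-\Sigma_m(c_{m+1}+1+v\hbar)\Big)dv.$$
The intervals on the left tile $\R$, and both terms on the right are $O(|p|^{|m|})$. Summing over $m$, regrouping, and using the second identity, we get
$$\ii\int_\R F=\sum_{m\in\mathbb Z}\int_0^1\frac{\Pi_m(w)B(w)}{\sn{w+1-\beta_4}}\bigg|_{w=c_m+v\hbar}dv.$$
Multiply by $\nu/b=\mathcal N\nu^\vee/b$ and apply (\ref{real}) and Lemma \ref{bez}. This gives (1).

For (2), let $T_i$ and $Q_1,Q_2,Q_3$ be half the sums of the $n_k$ over the triples and quadruples above. Let $Q_4=r-2$ and $\{n\}!=\prod_{k=1}^n2\sin\frac{2\pi k}r$. At $h=2/r$, the numbers $(\beta_j-\alpha_i)/h$ are the integers $Q_j-T_i$, and they lie in $[0,r/2)$. Hence $f=0$ on $L$. By (\ref{FE}), $s_h(1-nh)$ equals $1/(s_h(h)\{n\}!)$ for integers $0\leqslant n<r/2$, and it vanishes for integers $n<0$. Therefore
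$$Y\Big(\frac2r\Big)=\sqrt{\frac2r}\sum_{k=\max T_i}^{\min Q_j}\frac{\prod_{i,j}\sqrt{\{Q_j-T_i\}!}}{\prod_i\{k-T_i\}!\prod_j\{Q_j-k\}!}.$$
In Racah's formula for the quantum $6j$-symbol, substitute $(-1)^k\{k+1\}!=-\{r-1\}!/\{r-2-k\}!$ and use $|\{r-1\}!|=r$. This shows that its modulus is $\frac2r\sin\frac{2\pi}r$ times the same sum.
\end{proof}

\subsection{The series $\I$ and $\J$}

\begin{proposition}\label{IJ}
Let $d=\im\zeta>0$.
\begin{enumerate}[(1)]
\item There is a $C=C_\Delta$ such that $|\I|+|\J|\leqslant e^{C(d+1/d)}$.
\item As $d\to\infty$, uniformly in $\re\zeta$, we have $\I=1-\frac\ell2e^{\ii A\zeta}+o(e^{-Ad})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma=\frac A{2\pi}\leqslant\frac12$, and recall that $|p|=e^{-2\pi d}$. On the segment $c_m+[0,1]\hbar$, the arguments of the products in $\Pi_m$ have modulus at most $|p|^{\gamma/2}$ in the denominator and at most $|p|^{3\gamma/2}$ in the numerator. For $|x|\leqslant|p|^{\gamma/2}$,
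$$|\log(x)_\infty|\leqslant\sum_{n\geqslant1}\frac{|p|^{n\gamma/2}}{n(1-|p|^n)}\leqslant\frac Cd.$$
This also applies to the products in $\mathcal N$. Each sine in a numerator of $\J$ is at most $2e^{Cd}$. The denominator of $\rho$ is at least $2\sinh(\pi d\,|c_m+1-\eta_4|)$ in modulus, and $c_m+1\neq\eta_4$ by (\ref{order}). Finally, $\sum_m|p|^{|m|}=O(1+1/d)$. This proves (1).

For (2), we compute modulo $O(|p|^{2\gamma})$. The terms with $m\neq0$ drop out. What remains of $\Pi_0$ consists of monomials of degree at most three in the $p^{z-\alpha_i}$ and $p^{\beta_j-z}$, and of the single terms $-p^{1+\alpha_i-z}$ and $-p^{1+z-\beta_j}$. The integral over $v$ keeps only the terms of degree zero in $p^z$. These are $1$ and the $p^{\beta_j-\alpha_i}=-p^{w_{ij}}$. Also $\mathcal N\equiv1+\frac12\sum(p^{w_{ij}}-p^{1-w_{ij}})$. Hence
$$\I=1-\frac12\sum_{i,j}\big(p^{w_{ij}}+p^{1-w_{ij}}\big)+O(|p|^{2\gamma}).$$
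The least exponent in the sum is $\gamma$, and it occurs $\ell$ times.
\end{proof}

\section{Double sine function and complexified Lobachevsky function}

Let $\lambda$ be the holomorphic function on $\mathbb C\smallsetminus\big((-\infty,0]\cup[1,\infty)\big)$ with $\lambda(\frac12)=0$ and $\lambda'(w)=-\log(2\sin\pi w)$, the logarithm being real on $(0,1)$. Then $\lambda(1-w)=-\lambda(w)$. The real part of $\lambda$ extends continuously to $\mathbb C$. On $\R$ it equals $\frac1\pi\Lambda(\pi w)$, where $\Lambda$ is the Lobachevsky function, and
\begin{equation}\label{per}
\re\lambda(\bar w)=\re\lambda(w),\qquad \re\lambda(w+1)=\re\lambda(w)-\pi|\im w|.
\end{equation}
We need a version of the known estimate \cite[Proposition 3.1]{MY} that is uniform in $\arg b$.

\begin{proposition}\label{est}
Fix $\delta>0$. Uniformly for $|b|\leqslant1$, $|\vartheta|\leqslant\frac\pi2-\delta$ and $w=x+\ii e^{\ii\vartheta}y$ with $x\in[\delta,1-\delta]$ and $y\in\R$,
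$$\log\sigma_\hbar(w)=-\frac{\lambda(w)}\hbar+O(\hbar).$$
\end{proposition}

\begin{proof}
Both $\log\sigma_\hbar$ and $\lambda$ are odd under $w\mapsto1-w$, so assume $y\geqslant0$. Indent $\Omega$ along the upper unit half-circle. In (\ref{int}), write $\sinh((1-2w)r)=\cosh((1-2w)r)-e^{(2w-1)r}$. The first summand gives an odd integrand, which contributes $-\pi\ii$ times its residue at $0$. So
$$\log\sigma_\hbar(w)=-\frac{\pi\ii}{4\hbar}\Big(\frac{(1-2w)^2}2-\frac{1+\hbar^2}6\Big)-\int_{e^{-\ii\vartheta}\Omega}\frac{e^{(2w-1)r}}{4r\sinh r\sinh\hbar r}\,dr.$$
On the contour $|e^{(2w-1)r}|\leqslant|e^{(2x-1)r}|$, so $e^{(2w-1)r}/\sinh r$ decays exponentially and uniformly. Also $1/\sinh\hbar r=1/(\hbar r)+O(\hbar r)$, since $\hbar r$ lies in the unit disc or on the line $e^{\ii\vartheta}\R$. Undoing the splitting, we obtain
$$\log\sigma_\hbar(w)=\frac1\hbar\int_{e^{-\ii\vartheta}\Omega}\frac{\sinh((1-2w)r)}{4r^2\sinh r}\,dr+O(\hbar).$$
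For $w\in(0,1)$, the residues at $r=\pi\ii n$ evaluate the integral as $-\frac1{2\pi}\sum_{n\geqslant1}n^{-2}\sin2\pi nw=-\lambda(w)$. By analyticity, the integral equals $-\lambda(w)$ in the whole strip.
\end{proof}

\section{Asymptotics of complex $b$-$6j$ symbols}

\subsection{Properties of the relevant functions}

Let
$$\Phi(z)=\sum_{i=1}^4\big(\lambda(z-\tau_i)+\lambda(\eta_i-z)\big)-\frac12\sum_{i,j=1}^4\lambda(w_{ij}),$$
so that $\Phi'=\log(P_\eta/P_\tau)$. Let $\phi=\re\Phi$, which is continuous on $\mathbb C$. Let $\phi^\vee$ be the same function for the dual configuration. Then $\phi^\vee=-\phi$ on $\R$.

We quote the following from \cite[Propositions 3.11 and 3.16]{LMSWY2}, restated as \cite[Propositions 4.2 and 4.3]{MY}. The function $U_{\boldsymbol\alpha}(\xi)$ there is $-2\pi\ii\,\Phi(\frac\xi\pi-\frac32)$. The statement is unaffected by the mirror operation.

\begin{proposition}\label{geom}
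The function $\Phi$ has a unique critical point $x^*$ in $(\tau_4,\eta_1)$, and
$$\Phi(x^*)=\frac{\Vol}\pi,\qquad -\Phi''(x^*)P_\tau(x^*)=8\pi\sqrt{\Gr}.$$
\end{proposition}

The next lemma is \cite[Propositions 4.8 and 4.10]{MY}; we include a short proof.

\begin{lemma}\label{vert}
For each real $x$, the function $\phi(x+\ii y)$ is even in $y$ and strictly increasing for $y\geqslant0$, with slope tending to $2\pi$. The same holds for $\phi^\vee$.
\end{lemma}

\begin{proof}
For $y>0$ let $\kappa(x)=\partial_y\re\lambda(x+\ii y)=\arg\sin\pi(x+\ii y)$. Then $\kappa'(x)=\pi\im\cot\pi(x+\ii y)<0$ and $\kappa(1-x)=-\kappa(x)$. Moreover $\kappa(x)\to\frac\pi2-\pi x$ as $y\to\infty$. So
$$\partial_y\phi=\sum_i\big(\kappa(x-\tau_i)-\kappa(x+1-\eta_i)\big)$$
is positive and tends to $2\pi$, by (\ref{order}). The dual configuration also satisfies (\ref{order}).
\end{proof}

The following lemma justifies (\ref{norm}) and takes the place of the Geometric Hypothesis.

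\begin{lemma}\label{side}
\begin{enumerate}[(1)]
\item The function $P_\tau+P_\eta$ is positive on at least one of $[\tau_3,\tau_4]$ and $[\eta_1,\eta_2]$. The mirror operation exchanges the two cases.
\item Under (\ref{norm}), there is an $x_1\in(\eta_3,\tau_1+1)$ with $x_1\neq\eta_4$ such that $|P_\tau|<P_\eta$ on $[\tau_4,x^*)$ and $|P_\eta|<P_\tau$ on $(x^*,x_1]$. In particular, $\phi(x_1)<\phi(x^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_\tau>0$ on $(\tau_4,\tau_1+1)$ and $P_\eta>0$ on $(\eta_4-1,\eta_1)$. Both are Laurent polynomials in $e^{2\pi\ii x}$ of degree $2$. By (\ref{order}) they have the same extreme coefficients $e^{\mp\pi\ii\sum\tau_i}$.

For (1), note that $P_\tau+P_\eta$ is positive at the four endpoints. If the claim fails, this function has zeros $\xi_1,\xi_2\in(\tau_3,\tau_4)$ and $\xi_3,\xi_4\in(\eta_1,\eta_2)$, counted with multiplicity. Then it equals $C\prod_k2\sin\pi(x-\xi_k)$, and evaluation at $x^*$ shows that $C>0$. Comparing the extreme coefficients gives $\sum\xi_k-\sum\tau_i\in2\mathbb Z$. But $\sum\tau_i<\sum\xi_k<\sum\eta_j=\sum\tau_i+2$, a contradiction.

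For (2), the difference $P_\tau-P_\eta$ has degree at most $1$, so it has at most two zeros modulo $1$. It is negative at $\tau_4$ and $\tau_1+1$, and positive at $\eta_1$ and $\eta_4$. Hence it is negative on $[\tau_4,x^*)$ and positive on $(x^*,\eta_4]$. On $(x^*,\eta_3]$ we also have $P_\tau+P_\eta>0$: on $[\eta_1,\eta_2]$ this is (\ref{norm}), and elsewhere $P_\eta\geqslant0$. So any $x_1\neq\eta_4$ slightly larger than $\eta_3$ works. The last claim follows from $\phi'=\log|P_\eta/P_\tau|$ on $\R$.
\end{proof}

\subsection{Asymptotics of $Z$ and $Y$ near the positive axis}

\begin{proposition}\label{ZY}
\begin{enumerate}[(1)]
\item For each $\delta>0$, we have $Z(b)=O(e^{C/|b|^2})$ as $b\to0$ with $|\arg b|\leqslant\frac\pi2-\delta$, for some $C=C_{\Delta,\delta}$.
\item There is an $\epsilon>0$ such that (\ref{my}) holds uniformly for $|\arg b|\leqslant\epsilon$.
\item There is an $\epsilon>0$ such that, uniformly as $h\to0$ with $|\arg h|\leqslant2\epsilon$,
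$$Y(h)=\frac{e^{\frac{\Vol}{\pi h}}}{2\sqrt[4]{\Gr}}\Big(1+O(h)\Big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
The factors of $F$ are $\sigma_\hbar(z-\tau_i-\frac\hbar4)$ and $\sigma_\hbar(\eta_i-z-\frac\hbar4)$. So on the line $z=x^*+\ii e^{\ii\vartheta}y$, Proposition \ref{est} gives
\begin{equation}\label{glob}
\nu F(z)=\exp\big(-\Phi(z)/\hbar+O(1+|y|)\big).
\end{equation}
In a fixed small disc about $x^*$, it gives
\begin{equation}\label{loc}
\nu F(z)=\frac{e^{-\Phi(z)/\hbar}}{(P_\tau P_\eta)(z)^{1/4}}\big(1+O(\hbar)\big),\qquad \nu^\vee G(z)=\frac{e^{\Phi(z)/h}}{(P_\tau P_\eta)(z)^{1/4}}\big(1+O(h)\big),
\end{equation}
for $\arg\hbar$, respectively $\arg h$, bounded away from $\pm\pi$.

For (1), $\Phi'$ tends exponentially fast to $\mp2\pi\ii$ as $y\to\pm\infty$. Hence
$$\re\big(-\Phi(z)/\hbar\big)=\big(-2\pi|y|\cos\vartheta+O(1)\big)/|\hbar|,$$
and (1) follows from (\ref{Z}) and (\ref{glob}).

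In the rest of the proof, we first fix a small $r>0$ and then choose $\epsilon$. We take $|\hbar|=|h|\leqslant\epsilon$. The constants $\mu>0$ and those implied by $O(\epsilon)$ do not depend on $\epsilon$.

For (2), since $\Phi'$ is bounded near the line,
$$|\hbar|\re\big(\Phi(z)/\hbar\big)=\phi(x^*+\ii y)+O\big(\epsilon(1+|y|)\big).$$
By Lemma \ref{vert}, $\phi(x^*+\ii y)\geqslant\phi(x^*)+\mu(1+|y|)$ for $|y|\geqslant r$. So for small $\epsilon$ the part $|y|\geqslant r$ of (\ref{Z}) is exponentially smaller than $e^{-\Phi(x^*)/\hbar}$. On $|y|\leqslant r$ we have
$$\big(\Phi(z)-\Phi(x^*)\big)/\hbar=|\Phi''(x^*)|\,y^2\big(1+O(r)\big)/(2|\hbar|).$$
Since $P_\tau(x^*)=P_\eta(x^*)$, Laplace's method and (\ref{loc}) give
$$Z(b)=\Big(\frac{2\pi}{|\Phi''(x^*)|P_\tau(x^*)}\Big)^{1/2}e^{-\Phi(x^*)/\hbar}\big(1+O(\hbar)\big).$$
By Proposition \ref{geom}, this is (\ref{my}).

For (3), call a quantity \emph{negligible} if it is $O\big(e^{(\phi(x^*)-\mu)/|h|}\big)$. For small $\epsilon$, such a quantity is exponentially smaller than $e^{\Phi(x^*)/h}$. Let $x_1$ be as in Lemma \ref{side}. In (\ref{Y}), take for $L$ a line through a midpoint $z_{k_0}+\frac h2$ that meets $\R$ at $x_1+O(h)$. The points $z_0,\dots,z_{k_0}$ are then within $O(\epsilon)$ of $[\tau_4,x_1]$. Choose $k_\pm$ so that $z_\pm=z_{k_\pm}+\frac h2=x^*\pm r+O(\epsilon)$. We will show that, after multiplication by $\nu^\vee$:
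\begin{enumerate}[(I)]
\item the integral $\int_Lf$ is negligible;
\item the sum of $G(z_k)$ over $0\leqslant k\leqslant k_-$ and $k_+<k\leqslant k_0$ is negligible;
\item the difference $h\sum_{k_-<k\leqslant k_+}G(z_k)-\int_{x^*-r}^{x^*+r}G$ is negligible.
\end{enumerate}
Then $Y(h)$ equals $\nu^\vee h^{-1/2}\int_{x^*-r}^{x^*+r}G$ up to negligible terms. Laplace's method, (\ref{loc}) and Proposition \ref{geom} give (3).

For (I), write $z\in L$ as $x_1+O(h)+\ii y\sqrt{h/|h|}$. If $x_1>\eta_4$, Proposition \ref{est} applies to the eight factors of $E=K/\sn{z-\beta_4}$. If $x_1<\eta_4$, it applies to the eight factors of $K$, one of which is $s_h(1+z-\beta_4)$. In both cases the sum of the eight $\lambda$-terms has as derivative a branch of $\log(\pm P_\tau/P_\eta)$, up to sign, and this is bounded near $L$. Using (\ref{per}) in the second case, we obtain
$$|h|\log|\nu^\vee K(z)|\leqslant-\phi^\vee(x_1+\ii y)+\pi|y|+O\big(\epsilon(1+|y|)\big).$$
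On $L$, the number $(z-\alpha_4)/h$ stays at distance at least $\frac14$ from $\mathbb Z$. Hence
$$|h|\log|\sn{z-\alpha_4}|\geqslant\pi|y|-O\big(\epsilon(1+|y|)\big).$$
The factors $\sn{\beta_j-\alpha_4}$ are at most $e^{O(\epsilon)/|h|}$ in modulus. Finally, $-\phi^\vee(x_1)=\phi(x_1)<\phi(x^*)$, so Lemma \ref{vert} gives $-\phi^\vee(x_1+\ii y)\leqslant\phi(x^*)-\mu(1+|y|)$. This proves (I).

For (II), by (\ref{FE}),
$$G(z_{k+1})\,P_\tau\big(z_k+\tfrac{3h}4\big)=G(z_k)\,P_\eta\big(z_k+\tfrac h4\big).$$
The strict inequalities of Lemma \ref{side} (2) persist in complex neighborhoods of $[\tau_4,x^*-r]$ and $[x^*+r,x_1]$. So $|G(z_k)|$ increases for $0\leqslant k\leqslant k_-$ and does not increase for $k_+<k\leqslant k_0$. There are $O(1/|h|)$ terms, each bounded by $|G(z_{k_-})|$ or $|G(z_{k_++1})|$. Since $\phi(x^*\pm r)<\phi(x^*)$, (II) follows from (\ref{loc}).

For (III), let $X=e^{2\pi\ii(z-\alpha_4)/h}$. Consider the rectangle with vertices $z_-\pm\ii rh/|h|$ and $z_+\pm\ii rh/|h|$. Let $\gamma_+$ and $\gamma_-$ be the upper and lower halves of its boundary, both running from $z_-$ to $z_+$. The residue theorem for $G/(X-1)$ gives
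$$h\sum_{k_-<k\leqslant k_+}G(z_k)=\int_{z_-}^{z_+}G\,dz+\sum_\pm\int_{\gamma_\pm}G\,\frac{X^{\pm1}}{1-X^{\pm1}}\,dz.$$
On the sides through $z_\pm$ we have $X<0$, and on the other two sides $X^{\pm1}$ is exponentially small. So the fraction is at most $2e^{(-2\pi|\im z|+O(\epsilon))/|h|}$ in modulus. The rectangle is $O(\epsilon)$-close to the square with center $x^*$ and side $2r$. As $r$ is small, $|\Phi'|\leqslant\pi$ on this square. Hence $\phi(z)-2\pi|\im z|<\phi(x^*)$ on its boundary. By (\ref{loc}), the integrals over $\gamma_\pm$ are negligible. So are the integrals of $G$ from $z_\pm$ to $x^*\pm r$. This proves (III).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon<\frac\pi6$ as in Proposition \ref{ZY}. If $\frac\pi2-\epsilon\leqslant\arg b<\frac\pi2$, then $|\arg(-\ii b)|\leqslant\epsilon$ and $|\arg(-b^2)|\leqslant2\epsilon$. Inserting Proposition \ref{ZY} (2) and (3) into Theorem \ref{conn} (1) gives part (2).

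In this sector, $d(b)=\im\zeta\leqslant2\epsilon/|b|^2$ and $\big|e^{2\Vol/\pi b^2}\big|\leqslant e^{-\Vol/\pi|b|^2}$. Shrink $\epsilon$ so that $2C\epsilon<\Vol/\pi$, where $C$ is the constant of Proposition \ref{IJ} (1). Fix $d_0>0$. For $d(b)\geqslant d_0$, the term $\J e^{2\Vol/\pi b^2}$ is then exponentially small in $|b|^{-2}$, and $\I$ is bounded by Proposition \ref{IJ}. Therefore
\begin{equation}\label{RI}
R(b)=\I(\zeta)+O(b^2)\qquad\text{for }\ \frac\pi2-\epsilon\leqslant\arg b<\frac\pi2,\quad d(b)\geqslant d_0.
\end{equation}

For part (1), we may assume $\delta\leqslant\epsilon$ and, by conjugation, $\arg b\geqslant0$. Consider $(R(b)-1)/b^2$ as a function of $b^{-2}$, for small $b$ with $0\leqslant\arg b\leqslant\frac\pi2-\delta$. It is holomorphic near infinity in a closed sector of opening $\pi-2\delta<\pi$. It is of exponential type there, by Proposition \ref{ZY} (1). It is bounded on the ray $\arg b=0$, by Proposition \ref{ZY} (2). On the other ray $d(b)=|b|^{-2}\sin2\delta$, so it is bounded by (\ref{RI}) and Proposition \ref{IJ} (2). By the Phragm\'en--Lindel\"of theorem, it is bounded in the sector.
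\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $|\arg b|\leqslant\frac\pi2-\epsilon$, we have $R=1+O(b^2)$ and $d(b)\geqslant|b|^{-2}\sin2\epsilon$. For the other $b$ with $d(b)\geqslant d_0$, formula (\ref{RI}), Proposition \ref{IJ} and conjugation give
\begin{equation}\label{size}
|R(b)-1|=\Big(\frac\ell2+e(b)\Big)e^{-Ad(b)}+O(|b|^2),
\end{equation}
where $e(b)$ is bounded and tends to $0$ as $d(b)\to\infty$. This proves the first assertion and the ``if'' parts of (1) and (2). It also shows that the ``only if'' part of (2) follows from that of (1).

So suppose that $R\to1$ along a path. By (\ref{size}) there is a $d_1\geqslant1$ with the following property. For each $d_2\geqslant d_1$, the quantity $|R-1|$ is bounded below by a positive constant when $b$ is small and $d_1\leqslant d(b)\leqslant d_2$. Since $d(b)$ varies continuously along the path, either $d(b)\to\infty$ or eventually $d(b)<d_1$. We rule out the second case.

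In that case we may assume $\im b>0$. The path then lies in the strip $0<\im\zeta<d_1$, and $\re\zeta\to+\infty$. Regard $R$ as a function of $\zeta$. For a large integer $n$, let $W_n$ be the rectangle $n<\re\zeta<n+1$, $0<\im\zeta<d_1+1$. The path contains an arc crossing $W_n$ from left to right, on which $|R-1|\leqslant\varepsilon_n$, where $0<\varepsilon_n<1$ and $\varepsilon_n\to0$. Let $D_n$ be the component of the complement of this arc in $W_n$ that contains $\zeta_n=n+\frac12+\ii d_1$. Its closure is a compact subset of the upper half-plane.

By Theorem \ref{main} (2) and Proposition \ref{IJ} (1), we have $\log|R-1|\leqslant C/\im\zeta$ on $\overline{D_n}$, with $C$ independent of $n$. Consider the harmonic functions
$$\omega_1=\im\Big(\frac1{n-\zeta}+\frac1{n+1-\zeta}\Big),\qquad \omega_2=\sin\big(\pi(\re\zeta-n)\big)\,\frac{\sinh\pi(d_1+1-\im\zeta)}{\sinh\pi(d_1+1)}.$$
On $W_n$ we have $\omega_1>0$ and $0\leqslant\omega_2\leqslant1$. On the top and the two vertical sides, $\omega_1\geqslant1/(2\im\zeta)$ and $\omega_2=0$. Hence the subharmonic function
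$$\log|R-1|-2C\omega_1+\omega_2\log(1/\varepsilon_n)$$
is nonpositive on $\partial D_n$, and therefore at $\zeta_n$. The values $\omega_1(\zeta_n)$ and $\omega_2(\zeta_n)>0$ do not depend on $n$. So $R(\zeta_n)\to1$. As $\im\zeta_n=d_1$, this contradicts the choice of $d_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France 130 (2002).
\bibitem{CM} Q. Chen and J. Murakami, \emph{Asymptotics of quantum $6j$ symbols}, arXiv:1706.04887.
\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin--Turaev and the Turaev--Viro invariants}, Quantum Topol. 9 (2018).
\bibitem{Co} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the Volume Conjecture}, arXiv:math/0611399.
\bibitem{DGG} T. Dimofte, D. Gaiotto and S. Gukov, \emph{3-manifolds and 3d indices}, Adv. Theor. Math. Phys. 17 (2013).
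\bibitem{FW} V. Fantini and C. Wheeler, \emph{Summability for state integrals of hyperbolic knots}, arXiv:2410.20973.
\bibitem{GGM} S. Garoufalidis, J. Gu and M. Mari\~no, \emph{The resurgent structure of quantum knot invariants}, arXiv:2007.10190.
\bibitem{GK} S. Garoufalidis and R. Kashaev, \emph{From state integrals to $q$-series}, Math. Res. Lett. 24 (2017).
\bibitem{GW} S. Garoufalidis and C. Wheeler, \emph{Modular $q$-holonomic modules}, arXiv:2203.17029.
\bibitem{LMSWY} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{Turaev--Viro invariant from the modular double of $\mathrm U_q\mathfrak{sl}(2;\R)$}, preprint (2025).
\bibitem{LMSWY2} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{Asymptotics of $b$-$6j$ symbols and anti-de Sitter tetrahedra}, arXiv:2511.20953.
\bibitem{MWYY} Y. Meng, B. Wu, T. Yang and Y. Yang, \emph{On the Volume Conjectures for Dehn-filled $3$-manifolds along fundamental shadow link complements with big volume}, arXiv:2611.08517.
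\bibitem{MY} Y. Meng and T. Yang, \emph{Asymptotics of complex $b$-$6j$ symbols}, arXiv:2606.03653.
\bibitem{Ro} J. Roussillon, \emph{On the Virasoro fusion and modular kernels at any irrational central charge}, arXiv:2405.09325.
\bibitem{Sh} C. Shen, \emph{The Chen--Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.
\bibitem{TV} J. Teschner and G. Vartanov, \emph{$6j$ symbols for the modular double, quantum hyperbolic geometry, and supersymmetric gauge theories}, Lett. Math. Phys. 104 (2014).
\end{thebibliography}

\end{document}
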